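\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbf}
\newcommand{\la}{\mc L_A}
\newcommand{\ra}{\mc R_A}
\newcommand{\GA}{\Gamma(\md A)}

\begin{document}

\title{Almost laura algebras and separating families of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an artin algebra is almost laura if and only if its Auslander-Reiten quiver has a separating family of components. This removes the support hypothesis from Smith's structure theorem. We show that it is also equivalent to the vanishing of the infinite radical from modules of projective dimension at least two to modules of injective dimension at least two, while a third condition proposed by Smith is strictly weaker. Finally, we prove that every left supported almost laura algebra is laura. These results settle both problems in Smith's paper.
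\end{abstract}

\maketitle

Happel, Reiten and Smal{\o} \cite{HRS} attached to an artin algebra $A$ the left part $\la$ and the right part $\ra$ of its module category. The algebra is \textbf{laura} if only finitely many indecomposable modules lie outside $\la\cup\ra$ \cite{AC,RS}. Smith \cite{Sm} called it \textbf{almost laura} if the infinite radical vanishes between these modules. His main theorem says that a \emph{left supported} algebra is almost laura if and only if its Auslander-Reiten quiver has a generalized standard, convex and faithful component. He asked whether this component is almost directed, and whether two conditions on homological dimensions characterize almost laura algebras.

A second line of work starts from Ringel's separating tubular families \cite{Ri} and their generalization in \cite{AST}. Algebras with a separating family of components include the quasitilted, the laura and the generalized multicoil algebras. Their structure was determined by Malicki and Skowro\'nski \cite{MS}, who take the existence of the family as their hypothesis. We show that the two lines of work describe the same algebras.

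\begin{thmA}
The following are equivalent for a connected artin algebra $A$.
\begin{enumerate}
\item[(a)] $A$ is almost laura.
\item[(b)] $\rad^\infty(X,Y)=0$ for all $X,Y\in\ind A$ with $\pd X\geq2$ and $\id Y\geq2$.
\item[(c)] $\GA$ has a generalized standard, convex and faithful family of components.
\item[(d)] $\GA$ has a separating family of components.
\end{enumerate}
\end{thmA}

There is no support hypothesis, and in (c) the family cannot be replaced by one component (see (\ref{one})). The equivalence of (a) and (b) answers half of Smith's first problem. The other half has a negative answer, already for a gentle algebra of global dimension two (see (\ref{example})). Under Smith's own hypothesis, we strengthen his conclusion and answer his second problem.

\begin{thmB}
A left supported almost laura algebra is laura. In particular, its generalized standard, convex and faithful component is almost directed.
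\end{thmB}

Smith modelled his first problem on Skowro\'nski's conjecture \cite{Sk} that $A$ is laura if all but finitely many indecomposable modules have projective or injective dimension at most one. That conjecture is known for special biserial algebras \cite{Di} and for cycle-finite algebras \cite{Sy}. We do not settle it here.

Section \ref{s1} collects notation and tools. Section \ref{s2} contains the homological characterization and the counterexample. In Section \ref{s3} we construct the separating family and complete the proof of Theorem A. Section \ref{s4} deals with supported algebras.

\section{Preliminaries}\label{s1}

Algebras are basic connected artin algebras over a commutative artinian ring $k$. Modules are finitely generated left modules, except for those written in bold type. We use the terminology of \cite{ARS,Sm}, and put $\bar A=A/\rad A$.

A morphism is \textbf{infinite} if it lies in $\rad^\infty(\md A)$. A \textbf{path} is a sequence of non-zero morphisms in $\ind A$, and it is \textbf{infinite} if one of them is. A path which is not infinite stays in one component of $\GA$. A family of components is \textbf{generalized standard and convex} if there is no infinite path between two of its modules. We set
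\[
\mc X=\{X\in\ind A\mid\pd X\geq2\},\qquad \mc Y=\{Y\in\ind A\mid\id Y\geq2\}.
\]
Thus $\ind A\setminus\la$ consists of the successors of $\mc X$, and $\ind A\setminus\ra$ of the predecessors of $\mc Y$. Every module outside $\la$ is a successor of an injective, and dually. The class $\mc T=\add(\ind A\setminus\la)$ is closed under quotients and extensions, and $\mc F=\add(\ind A\setminus\ra)$ is closed under submodules and extensions.

For fixed $M,V$ we have $\rad^n(M,V)=\rad^\infty(M,V)$ for large $n$. Composing $n$ minimal almost split morphisms, we see that any infinite $f:M\to V$ can be written as $hg$ with $g\in\rad^n$ and $h$ infinite, and also with $g$ infinite and $h\in\rad^n$. If $V\in\mc F$, the middle term can be taken in $\mc F$.

We need the following results of Smith, and their duals. The first assertion of (b) is what the proof of the second lemma of \cite[Section 1]{Sm} establishes.

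\begin{lemma}[{\cite[Sections 1--3]{Sm}}]\label{smith}
\begin{enumerate}
\item[(a)] $A$ is almost laura if and only if there is no infinite path from an injective to a projective. In this case there is none from $\mc X$ to $\mc Y$, and none from a component containing an injective to a component containing a projective.
\item[(b)] Let $\Gamma$ be a component for any algebra and $L\in\Gamma$. Every chain $\cdots\to N_2\to N_1\to N_0$ of irreducible morphisms in $\Gamma$ contains a predecessor of $L$ or of a projective in $\Gamma$. If there is an infinite path from $M$ to $\Gamma$, then there is one from $M$ to $L$ or to a projective in $\Gamma$.
\end{enumerate}
\end{lemma}

Let $tM$ be the sum of the images of all morphisms from $\mc X$ to $M$, and let $rM$ be the intersection of the kernels of all morphisms from $M$ to $\mc Y$. The non-vanishing assertions in the next lemma are known \cite[Section 1]{ACLST}. We need the more precise form.

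\begin{lemma}\label{trace}
\begin{enumerate}
\item[(a)] If $0\neq M\in\mc T$, then $tM\neq0$ and $M/tM\in\add\mc X$.
\item[(b)] If $0\neq V\in\mc F$, then $rV\neq V$ and $rV\in\add\mc Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we only prove (a). First let $M$ be indecomposable with $tM\neq0$, and suppose that $M/tM$ has an indecomposable summand $C$ with $\pd C\leq1$. Its preimage in $M$ defines a class $\delta\in\Ext^1(C,tM)$, which is non-zero because $M$ is indecomposable. Since $\Ext^1(C,-)$ is right exact, $\delta=p_*\varepsilon$ for some $p:X\to tM$ with $X\in\add\mc X$ and some $\varepsilon\in\Ext^1(C,X)$. Choose $X$ of minimal length, and let $0\to X\to E\to C\to0$ represent $\varepsilon$.

As $\Ext^2(E,-)$ maps onto $\Ext^2(X,-)\neq0$, the module $E$ has a summand $E_1\in\mc X$. The induced morphism $E\to M$ sends $E_1$ into $tM$, so $E_1\to C$ is zero. Hence $E_1$ is a summand of $X$ on which $\varepsilon$ has zero component. This contradicts minimality, so $M/tM\in\add\mc X$.

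Now let $M\to N$ be non-zero. Either it is non-zero on $tM$ or it factors through $M/tM$, and in both cases $tN\neq0$. Induction along paths starting in $\mc X$ finishes the proof.
\end{proof}

We also use some infinitely generated modules, in the spirit of Auslander \cite{Au}.

\begin{lemma}\label{large}
\begin{enumerate}
\item[(a)] Suppose that $\bb M$ has no non-zero finitely generated direct summand. Then every morphism in $\md A$ which factors through $\bb M$ is infinite.
\item[(b)] Let $\bb W=\varinjlim(W_1\to W_2\to\cdots)$. For each $i$, let $H_i$ be a coset of a $k$-submodule of $\Hom(W_i,V)$, and assume that restriction sends $H_{i+1}$ into $H_i$. Then some morphism $\bb W\to V$ restricts to an element of $H_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Let $X$ be indecomposable. It is pure-injective, so no morphism $X\to\bb M$ is a pure monomorphism. Hence such a morphism factors through a radical morphism from $X$ to a finitely generated submodule of $\bb M$. Now iterate.

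(b). The $k$-modules $\Hom(W_i,V)$ have finite length, so the Mittag-Leffler condition holds.
\end{proof}

\section{A homological characterization}\label{s2}

\subsection{Infinite morphisms from $\mc X$ to $\mc Y$}
In this subsection we assume that
\begin{equation}\tag{H}
\rad^\infty(X,Y)=0\quad\text{for all }X\in\mc X\text{ and }Y\in\mc Y.
\end{equation}
We work with two classes of modules.
\begin{itemize}
\item $\mc S$ consists of the modules $M$ with $\rad^\infty(M,Y)=0$ for all $Y\in\mc Y$. It contains $\mc X$ and is closed under finite direct sums and quotients.
\item $\mc G$ consists of the modules which admit an infinite monomorphism into a module of $\mc F$. It is closed under finite direct sums and submodules.
\end{itemize}

\begin{lemma}\label{factor}
Let $V\in\mc F$ and $J\in\mc S$.
\begin{enumerate}
\item[(a)] Every infinite morphism $M\to V$ is induced by an infinite morphism $\bar M\to V$, where $\bar M\in\mc G$ is a quotient of $M$.
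\item[(b)] There is an $n$ such that $hg=0$ whenever $W\in\mc S$, $g\in\rad^n(J,W)$ and $h\in\rad^\infty(W,V)$.
\item[(c)] Let $u:J\to V$ be infinite. There are radical morphisms $J\to W_1\to W_2\to\cdots$, with composites $g_i:J\to W_i$, such that for each $i$:
\begin{enumerate}
\item[(i)] $u=h_ig_i$ with $h_i$ infinite;
\item[(ii)] $W_i\in\mc G$, and no non-zero summand of $W_i$ lies in $\mc S$;
\item[(iii)] no proper direct summand of $W_i$ contains the image of $g_i$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(a). Let $K$ be the intersection of the kernels of all infinite morphisms from $M$ to $\mc F$. It is the kernel of one of them. For each $n$, any such morphism $f$ is $hg$ with $h\in\rad^n$ and $g$ an infinite morphism to $\mc F$. Since $g(K)=0$, the morphism induced by $f$ on $\bar M=M/K$ lies in $\rad^n$. So it is infinite, and in particular $\bar M\in\mc G$.

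(b). By (\ref{trace}), $rV\in\add\mc Y$, so $\rad^n(J,rV)=0$ for some $n$. Since $W\in\mc S$ and $h$ is infinite, $h(W)\subseteq rV$. Hence $hg=0$.

(c). With $n$ as in (b), write $u=hg$ with $g\in\rad^n(J,W)$ and $h$ infinite. By (a), we may replace $W$ by a quotient in $\mc G$. By (b), we may then delete its summands lying in $\mc S$. Finally, pass to a minimal direct summand containing the image of $J$. This gives $W_1$. To obtain $W_{i+1}$, write $h_i$ as a radical morphism followed by an infinite one, and perform the same three operations.
\end{proof}

\begin{lemma}\label{terminal}
If $A$ satisfies \emph{(H)} and is not almost laura, then there is a non-zero $J\in\mc G\cap\mc S$ such that every monomorphism $J\to J'$ with $J'\in\mc G$ and $\pd(J'/J)\leq1$ splits.
\end{lemma}

\begin{proof}
There is a non-zero infinite morphism from $\mc T$ to $\mc F$. By (\ref{factor})(a) and (\ref{trace}), some $X\in\mc X$ has a non-zero morphism to $\mc G$. Choose such an $X$ of minimal length. By (\ref{factor})(c), it has a non-zero morphism $q$ to an indecomposable $W\in\mc G\setminus\mc S$. Choose $W$ of minimal length, and let $J_0\in\mc G\cap\mc S$ be the image of $q$.

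\emph{Step 1.} We define an integer $d$, a module $Z$ and a class $0\neq\alpha_0\in\Ext^d(J_0,Z)$. If $\pd\ker q\leq1$, then $\pd J_0\geq2$. We take $d=2$, $Z=\bar A$ and any non-zero class. Otherwise $\ker q$ has a summand $Z\in\mc X$. We take $d=1$ and the $Z$-component of the class of $0\to\ker q\to X\to J_0\to0$, which is non-zero since $X$ is indecomposable. In this second case, $\Hom(Z,\mc G)=0$ by the minimality of $X$. We claim that
\begin{equation}\label{inS}
\text{every indecomposable $J\in\mc G$ with $\Ext^d(J,Z)\neq0$ lies in $\mc S$.}
\end{equation}
This is clear if $\pd J\geq2$. Otherwise $d=1$, and we take a non-split sequence $0\to Z\to E\to J\to0$. Since $\Hom(Z,J)=0$, each idempotent endomorphism of $E$ induces $0$ or $1$ on $Z$ and on $J$. The two values agree, because the sequence does not split. So $E$ is indecomposable. Also $\pd E\geq2$, since $\pd J\leq1$. Hence $E\in\mc X$, and its quotient $J$ lies in $\mc S$.

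\emph{Step 2.} Write $W/J_0=C'\oplus C''$, where $C'\in\mc F$ and $C''$ has no non-zero summand in $\mc F$. Let $W'\subseteq W$ be the preimage of $C'$, and let $\gamma_0\in\Ext^1(C',J_0)$ be its class. We claim that the Yoneda product $\alpha_0\gamma_0$ is non-zero.

Take a non-zero infinite $f:W\to Y$ with $Y\in\mc Y$. It vanishes on $J_0$, and $\Hom(C'',Y)=0$. So $f$ is non-zero on an indecomposable summand $W''$ of $W'$, and $W''\in\mc G\setminus\mc S$. If the projection $J_0\to W''$ were zero, then $W'\to W''$ would factor through $C'$ and so extend to $W$. This would force $W''=W$ and $J_0=0$. Thus $\Hom(X,W'')\neq0$, and the minimality of $W$ gives $W''=W'=W$. If $\alpha_0\gamma_0=0$, then $\alpha_0$ extends to a non-zero element of $\Ext^d(W,Z)$, contradicting \eqref{inS}. This proves the claim.

Fix an indecomposable summand $C$ of $C'$ on which $\alpha_0\gamma_0$ is non-zero. Then $C$ is not projective and $\tau C\in\mc F$. Call $(J,\gamma)$ a \textbf{marked module} if $J\in\mc G$ is indecomposable, $\gamma\in\Ext^1(C,J)$, and $\alpha\gamma\neq0$ for some $\alpha\in\Ext^d(J,Z)$. Some summand of $J_0$ can be marked, and marked modules lie in $\mc S$ by \eqref{inS}.

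\emph{Step 3.} There is no sequence of marked modules $(J_i,\gamma_i)$, $i\geq1$, with radical morphisms $J_i\to J_{i+1}$ sending $\gamma_i$ to $\gamma_{i+1}$. Indeed, suppose there is one. The Auslander-Reiten formula
\[
\Ext^1(C,-)\cong D\overline{\Hom}(-,\tau C)
\]
gives, for each $j$, a morphism $J_j\to\tau C$ which pairs non-trivially with $\gamma_j$. By naturality, the composite $J_1\to J_i\to J_j\to\tau C$ is non-zero for $1\leq i\leq j$. For fixed $i$ and large $j$, its factor $J_i\to\tau C$ is infinite. For large $i$, this contradicts (\ref{factor})(b).

So there is a marked module $(J,\gamma)$ such that no radical morphism sends $\gamma$ to the mark of a marked module. Choose $\alpha$ with $\alpha\gamma\neq0$, and let $\iota:J\to J'$ be as in the statement. Since $\Ext^{d+1}(J'/J,Z)=0$, we have $\alpha=\iota^*\alpha'$ for some $\alpha'$. Then $\alpha'(\iota_*\gamma)=\alpha\gamma\neq0$, so a component of $\iota_*\gamma$ marks an indecomposable summand of $J'$. The corresponding component of $\iota$ is an isomorphism, and $\iota$ splits.
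\end{proof}

\begin{thm}\label{homological}
An algebra is almost laura if and only if it satisfies \emph{(H)}.
\end{thm}

\begin{proof}
Necessity is part of (\ref{smith})(a). Assume that $A$ satisfies (H) and is not almost laura. Take $J$ as in (\ref{terminal}) and an infinite monomorphism $u:J\to V$ with $V\in\mc F$. Let $(W_i)$ be given by (\ref{factor})(c), and put $\bb W=\varinjlim W_i$. Then $J$ embeds in each $W_i$ and in $\bb W$, and $\pd W_i\leq1$ by (ii). Every morphism in $\md A$ which factors through $\bb W$ is infinite, since $W_i\to W_j$ lies in $\rad^{j-i}$.

\emph{Step 1: the quotient $\bb W/J$.} If $C$ is a summand of $W_i/J$ with $\pd C\leq1$, then $J$ splits off the preimage of $C$. So $C$ lifts to a summand of $W_i$ with a complement containing $J$, and $C=0$ by (iii). Thus $W_i/J\in\add\mc X$.

Every finitely generated summand of $\bb W/J$ is a summand of some $W_i/J$, so it lies in $\add\mc X$. Since $\Tor_2(\bar A,\bb W)=0$, the $k$-module $\Tor_2(\bar A,\bb W/J)$ embeds in $\Tor_1(\bar A,J)$, which has finite length. Each module in $\mc X$ has non-zero $\Tor_2(\bar A,-)$. We can therefore write $\bb W/J=C\oplus\bb C$, where $C$ is finitely generated and $\bb C$ has no non-zero finitely generated summand. Now $\bb C$ is generated by modules in $\mc X$, so (\ref{large})(a) and (H) give
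\begin{equation}\label{vanish}
\Hom(\bb C,Y)=0\quad\text{for all }Y\in\mc Y.
\end{equation}

\emph{Step 2: a module of infinite length.} Let $\pi:\bb W\to\bb U$ be the quotient by the intersection of the kernels of all morphisms to $\mc F$. By (\ref{large})(b), $u$ extends to $\bb W$, so $J$ embeds in $\bb U$.

Suppose that $\bb U$ has finite length. Then $\bb U\in\mc F$. Let $g:E\to\bb U$ be the direct sum of the minimal right almost split morphisms ending at its indecomposable summands, so that $E\in\mc F$. Each restriction of $\pi$ to a $W_i$ is radical and factors through $g$. By (\ref{large})(b), $\pi=g\pi'$ for some $\pi'$. But $\pi'$ factors through $\pi$, so $g$ is a retraction, which is absurd. Hence $\bb U$ has infinite length.

\emph{Step 3: the submodule $r\bb U$.} Let $\bb L\subseteq\bb U$ be the image of the preimage of $\bb C$ in $\bb W$. It contains $J$ and has finite colength. By \eqref{vanish},
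\begin{equation}\label{L}
\text{a morphism from $\bb L$ to $\mc Y$ which vanishes on $J$ is zero.}
\end{equation}
Put $\bb K=r\bb U$. A morphism from $\bb U$ to $\mc Y$ is infinite on $J\in\mc S$, so it vanishes on $J$ and on $\bb L$. Hence $\bb L\subseteq\bb K$, and $\bb U/\bb K$ is a finitely generated module in $\mc F$. Moreover, $\bb U$ is cogenerated by $\mc F$, and a morphism $\bb U\to V'$ with $V'\in\mc F$ sends $\bb K$ into $rV'\in\add\mc Y$. So $\bb K$ is cogenerated by $\mc Y$.

Suppose that $\bb K=K\oplus\bb K'$ with $K$ finitely generated. Then $V'=\bb U/\bb K'$ is an extension of $\bb U/\bb K$ by $K$, so it lies in $\mc F$, and $rV'\cong K$. By (\ref{trace}), $K\in\add\mc Y$. Since $rV'$ projects to zero on every summand of $V'$ lying in $\mc Y$, the map $\Ext^2(\bar A,K)\to\Ext^2(\bar A,V')$ is zero. Hence $\Ext^1(\bar A,\bb U/\bb K)$ maps onto $\Ext^2(\bar A,K)$. This bounds the number of indecomposable summands of $K$.

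We may thus choose the decomposition so that $\bb K'$ has no non-zero finitely generated summand. Let $p:\bb K\to\bb K'$ be the projection. For any $h:\bb K'\to Y$ with $Y\in\mc Y$, the restriction of $hp$ to $J$ is infinite by (\ref{large})(a), hence zero. By \eqref{L}, $hp(\bb L)=0$. As $\mc Y$ cogenerates $\bb K'$, we get $p(\bb L)=0$. So $\bb K'$ has finite length, and therefore so has $\bb U$. This contradicts Step 2.
\end{proof}

\subsection{Paths between modules of $\mc X\cap\mc Y$}
The remaining condition in the problem of \cite[Section 2]{Sm} is that there is no infinite path between modules of $\mc X\cap\mc Y$. It does not imply that $A$ is almost laura.

\begin{example}\label{example}
Let $A$ be given over an algebraically closed field by the quiver
\[
1\xrightarrow{\ \lambda\ }2\xrightarrow{\ \mu\ }3\xrightarrow{\ \nu\ }4
\overset{\alpha}{\underset{\beta}{\rightrightarrows}}5\xrightarrow{\ \gamma\ }6
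\]
and the relations $\mu\lambda=\beta\nu=\gamma\alpha=0$. It is gentle of global dimension two. Its indecomposable modules are string and band modules \cite{BR}. The only band is the Kronecker band, and the band modules have projective and injective dimension one. The strings are the substrings of $1\to2$ and of
\[
2\to3\to4\xrightarrow{\alpha}5\xleftarrow{\beta}4\xrightarrow{\alpha}5\xleftarrow{\beta}\cdots,
\qquad
6\leftarrow5\xleftarrow{\beta}4\xrightarrow{\alpha}5\xleftarrow{\beta}4\xrightarrow{\alpha}\cdots.
\]

Computing syzygies, a string lies in $\mc X$ exactly when it can be prolonged by one of $\lambda,\nu,\alpha$ pointing away from it. Dually, it lies in $\mc Y$ exactly when it can be prolonged by one of $\mu,\beta,\gamma$ pointing towards it. So $\mc X$ consists of the strings with right end $1$, $3$ or $4$, and $\mc Y$ consists of the simple module $S_6$ and the strings with left end $3$ or right end $5$. Put $w_n=4(\xrightarrow{\alpha}5\xleftarrow{\beta}4)^n$. Then
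\[
\mc X\cap\mc Y=\{S_3\}\cup\{3\to w_n\mid n\geq0\}.
\]

Let $\mc D_n$ be the finite set consisting of $S_1$, $S_2$, $S_3$, $1\to2$, $2\to3$ and the strings $w_m$, $3\to w_m$, $2\to3\to w_m$ with $m\leq n$. A factor string of a member of $\mc D_n$ lies in $\mc D_n$. A member of $\mc D_n$ occurs as a submodule string only in members of $\mc D_n$, and never in a power of the band. By the description of morphisms in \cite{CB,Kr}, the set $\mc D_n$ is closed under successors. An infinite path can be refined to pass through arbitrarily many different modules, so no infinite path starts in $\mc X\cap\mc Y$.

On the other hand, $X=(5\xleftarrow{\beta}4)$ lies in $\mc X$ and $Y=(3\to4)$ lies in $\mc Y$. The composite $X\to S_4\to Y$ is non-zero. It is infinite, because $X\to S_4$ goes from a regular to a preinjective Kronecker module. Hence $A$ is not almost laura.
\end{example}

\section{Separating families of components}\label{s3}

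Following \cite{AST,MS}, a family $\mc C$ of components is \textbf{separating} if the other components can be divided into two families $\mc P$ and $\mc Q$ such that:
\begin{enumerate}
\item[(S1)] $\mc C$ is sincere and $\rad^\infty(\mc C,\mc C)=0$;
\item[(S2)] $\Hom(\mc Q,\mc P)=\Hom(\mc Q,\mc C)=\Hom(\mc C,\mc P)=0$;
\item[(S3)] every morphism from $\mc P$ to $\mc Q$ factors through $\add\mc C$.
\end{enumerate}
Then $\mc P$ contains no injective and $\mc Q$ no projective. By (S3), every module in $\mc P$ embeds in a module of $\add\mc C$, and dually. In particular, $\mc C$ is faithful.

\subsection{Quasitilted algebras}
We use the following known facts, and their duals, about a connected quasitilted algebra $B$. See \cite{HR,LS,Ri}, and the summaries for artin algebras in \cite[Section 2]{JMS} and \cite[Section 1]{MS}. A tube means a ray tube or a coray tube, possibly stable.
\begin{enumerate}
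\item[(Q1)] $B$ is tilted or of canonical type. Accordingly, it has a separating family which is a connecting component or a family of tubes.
\item[(Q2)] A generalized standard component is preprojective, preinjective, connecting or a tube \cite[Theorem 1.6]{JMS}.
\item[(Q3)] If the family in (Q1) contains no projective and its class $\mc P$ contains a tube, then $B$ is tubular or tilted of Euclidean type. Every tube then belongs to a separating family of tubes.
\item[(Q4)] Each tube in a separating family of tubes receives a non-zero morphism from all but finitely many modules of $\mc P$.
\end{enumerate}
For (Q4), recall that $B$ is then a semiregular branch enlargement of a concealed canonical algebra $B_0$. Apart from finitely many modules supported in the branches, each module of $\mc P$ has a quotient in the class $\mc P$ of $B_0$, and this quotient maps non-trivially to every tube of the separating family of $B_0$.

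Since $\mc P$ contains no injective, each of its modules has infinitely many successors in $\mc P$. So, for a separating family consisting of one component or of tubes,
\begin{equation}\label{reach}
\text{each module of $\mc P$ has an infinite path to each component of the family,}
\end{equation}
and dually for $\mc Q$.

\begin{lemma}\label{qt}
Let $\Sigma$ be a component of $\Gamma(\md B)$. Assume that there is no infinite path from $\Sigma$ to $\Sigma$, from $\Sigma$ to a projective, or from an injective to $\Sigma$. Then $\Sigma$ belongs to a separating family which is $\{\Sigma\}$ or a family of tubes.
\end{lemma}

\begin{proof}
We apply (Q2). A connecting component is separating. If $\Sigma$ is preprojective, it is closed under predecessors and has no non-zero morphism to a projective outside it. As $B$ is connected, $\Sigma$ contains all projectives, and it is separating with $\mc P=\emptyset$. The preinjective case is dual.

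Let $\Sigma$ be a tube outside the family in (Q1). By duality, assume that $\Sigma\subseteq\mc P$. By \eqref{reach} and (\ref{smith})(b), the family contains no projective. Now apply (Q3).
\end{proof}

\subsection{Strict almost laura algebras}
Let $A$ be almost laura and \textbf{strict}, that is, not quasitilted. Let $\mc P$ consist of the modules with an infinite path to a projective, $\mc Q$ of those with an infinite path from an injective, and $\mc C$ of the remaining indecomposable modules. We shall prove that $\mc C$ is separating.

By (\ref{smith}), the classes $\mc P$ and $\mc Q$ are disjoint unions of components, $\mc P$ contains no injective, and $\mc Q$ contains no projective. Clearly $\mc P$ is closed under predecessors and $\mc Q$ under successors, so (S2) holds. Moreover:
\begin{itemize}
\item an infinite path ending in a component with a projective starts in $\mc P$;
\item an infinite path starting in a component with an injective ends in $\mc Q$;
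\item a component outside $\mc Q$ without injectives lies in $\la$, and in particular $\mc P\subseteq\la$.
\end{itemize}
Some indecomposable projective lies outside $\la$ \cite[(II.1.14)]{HRS}. Each such projective is a successor of an injective, so its component is non-semiregular and lies in $\mc C$.

Let $A_\lambda$ be the quotient of $A$ supported by the projectives in $\la$. It is a product of connected quasitilted algebras, and $\la\subseteq\ind A_\lambda$ \cite{ACT}. Let $B$ be one of these factors. Projective $B$-modules are projective over $A$, and morphisms which are infinite in $\md B$ are infinite in $\md A$. For an $A$-module $N$, we write $N^B$ for its largest submodule which is a $B$-module.

\begin{lemma}\label{restrict}
Let $X\in\ind B$ belong to a component of $\GA$ contained in $\la$. This component is also a component of $\Gamma(\md B)$, and it contains no injective $B$-module if it contains no injective $A$-module. Every infinite morphism $X\to N$ in $\md A$ induces an infinite morphism $X\to N^B$ in $\md B$.
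\end{lemma}

\begin{proof}
The component consists of $B$-modules, so its almost split morphisms are almost split in $\md B$. This gives the first assertions. For each $n$, an infinite morphism $X\to N$ factors through a composite $X\to X_n$ of $n$ such morphisms, and $X_n\to N$ has its image in $N^B$.
\end{proof}

It follows that, for indecomposable $N\notin\mc P$, the module $N^B$ has no summand in $\mc P$: the inclusion of such a summand in $N$ would be infinite. In particular, if $P\notin\la$ is an indecomposable projective, then every indecomposable summand of $P^B$ lies in the component of $P$.

\begin{lemma}\label{factorB}
The algebra $B$ has a separating family $\mc C^B$, with classes $\mc P^B$ and $\mc Q^B$, such that:
\begin{enumerate}
\item[(a)] $\mc P^B\subseteq\mc P$ and $\mc Q^B\subseteq\mc Q$;
\item[(b)] if the component in $\GA$ of $X\in\mc C^B$ lies in $\la$, then every non-zero infinite morphism from $X$ to an indecomposable $A$-module ends in $\mc Q$;
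\item[(c)] $\mc C^B\cap\mc P=\emptyset$;
\item[(d)] every component in $\mc C^B$ contains a module outside $\mc Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A$ is connected and $A\neq B$, we have $P^B\neq0$ for some indecomposable projective $P\notin\la$. Let $R$ be an indecomposable summand of $P^B$, and let $\Sigma$ be its component in $\Gamma(\md B)$. The component of $R$ in $\GA$ is non-semiregular. By (\ref{restrict}), each indecomposable injective $B$-module lies in $\mc Q$ or in a component of $\GA$ with an injective. So neither $R$ nor an injective $B$-module lies in $\mc P$, and every infinite path starting at one of them ends in $\mc Q$.

Apply (\ref{smith})(b) and its dual over $B$, with $L=R$. We find that an infinite path in $\ind B$ which ends in $\Sigma$ starts in $\mc P$, and that one which starts in $\Sigma$ ends in $\mc Q$. Hence there is none from an injective to $\Sigma$, and none from $\Sigma$ to a projective. One from $\Sigma$ to $\Sigma$ would give one from $R$ or from an injective to $\Sigma$, which is also impossible. Let $\mc C^B$ be the family given by (\ref{qt}).

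(a). This follows from the preceding paragraph and \eqref{reach}.

(b). Let $X\to N$ be such a morphism. By (\ref{restrict}), (S1) and (S2), the module $N^B$ has a summand in $\mc Q^B\subseteq\mc Q$. So $N\in\mc Q$.

(c). Let $X\in\mc C^B\cap\mc P$. Its component in $\GA$ lies in $\mc C^B$, by (\ref{restrict}). Applying (b) to the first infinite morphism on an infinite path from $X$ to a projective, we find a projective in $\mc Q$, a contradiction.

(d). For $\Sigma$ we take $R$. Let $\Sigma'$ be another component of $\mc C^B$. Suppose first that $\Hom(P^B,\Sigma')\neq0$ for some indecomposable projective $P\notin\la$. The summands of $P^B$ lie in $\mc C$, hence in $\mc C^B$ by (a). So one of them lies in $\Sigma'$, and we are done.

Otherwise, $\Hom(P^B,\Sigma')=0$ for every indecomposable projective $P$ which is not a $B$-module. Let $M\in\Sigma'$, with minimal projective presentation $P_1\to P_0$. For such a $P$, both $\Hom_A(P,\tau_AM)$ and $\Hom_B(P^B,\tau_BM)$ are dual to the cokernel of $\Hom(P_0,P)\to\Hom(P_1,P)$. Hence $\Hom_A(P,\tau_AM)=0$.

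We claim that every $X\in\ind A$ with $\Hom(X,\Sigma')\neq0$ is a $B$-module. If not, then $X\notin\mc P$, and the trace $X'$ in $X$ of the projectives $P$ above is non-zero. The $B$-module $X/X'$ has an indecomposable summand $M$ with $\Hom(M,\Sigma')\neq0$. As $M\notin\mc P$, we have $M\in\Sigma'$. Since $X$ is indecomposable, $\Ext^1_A(M,X')\neq0$, so $\Hom(X',\tau_AM)\neq0$. This contradicts the preceding paragraph.

Thus all predecessors of $\Sigma'$ in $\ind A$ are $B$-modules in $\mc P^B\cup\Sigma'$. An infinite path ending in $\Sigma'$ is therefore infinite in $\ind B$ and starts in $\mc P^B$. It cannot start at an injective, so $\Sigma'\cap\mc Q=\emptyset$.
\end{proof}

\begin{thm}\label{separating}
Every almost laura algebra has a separating family of components.
\end{thm}

\begin{proof}
By (Q1) we may assume that $A$ is strict. We already know (S2) for $\mc P$, $\mc C$ and $\mc Q$.

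Suppose that $M\to N$ is non-zero and infinite, with $M,N\in\mc C$. Since $N\notin\mc Q$, the component of $M$ has no injective and lies in $\la$. So $M$ is a module over a factor $B$ of $A_\lambda$, and $M\in\mc C^B$ by (\ref{factorB})(a). Then $N\in\mc Q$ by (\ref{factorB})(b), a contradiction. Hence $\rad^\infty(\mc C,\mc C)=0$.

Let $f:M\to N$ with $M\in\mc P$ and $N\in\mc Q$. By (\ref{factorB})(a) and (c), $M\in\mc P^B$ for some $B$. The morphism $f$ factors through $N^B$, which has no summand in $\mc P^B$. By (S3) for $B$, it factors through $\add\mc C^B$. It thus suffices to show that every morphism $M\to C$ with $C\in\mc C^B$ factors through $\add\mc C$.

The component of $C$ in $\Gamma(\md B)$ contains a module $L\notin\mc Q$, by (\ref{factorB})(d). No predecessor of $L$ or of a projective lies in $\mc Q$. By (\ref{smith})(b) and K\"onig's lemma, there is an $n$ such that every path of $n$ irreducible morphisms in $\md B$ ending at $C$ starts outside $\mc Q$. By (\ref{factorB})(c), it starts in $\mc C$. Since $M\to C$ is infinite in $\md B$, it factors through a direct sum of starting points of such paths. This proves (S3).

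Finally, let $S$ be simple, and take a non-zero morphism from its projective cover to its injective envelope. Either one of these two modules lies in $\mc C$, or the morphism factors through $\add\mc C$ by (S3). In both cases $S$ is a composition factor of a module in $\mc C$. So $\mc C$ is sincere.
\end{proof}

\begin{proof}[Proof of Theorem A]
Conditions (a) and (b) are equivalent by (\ref{homological}), and (a) implies (d) by (\ref{separating}). A separating family is faithful, and it is generalized standard and convex by (S1) and (S2). So (d) implies (c).

For (c) implies (a), Smith's argument for one component applies unchanged. A path from an injective to a projective can be prolonged at both ends to a path between modules of the faithful family. It is therefore not infinite, and we apply (\ref{smith})(a).
\end{proof}

\begin{remark}\label{one}
Let $\Gamma_0$ be a generalized standard, convex and faithful component. Then no other component $\Gamma$ is non-semiregular. Otherwise $\Gamma_0$ would map non-trivially to an injective in $\Gamma$. By (\ref{smith})(b), it would have an infinite path to a projective in $\Gamma$, and hence back to $\Gamma_0$. There are almost laura algebras with arbitrarily many non-semiregular components \cite[Section 2]{Sm}. So families are needed in Theorem A.
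\end{remark}

Theorem A lets us transfer results in both directions. Part (a) below follows from \cite[Theorem 1.5]{MS}, and part (b) from \cite[Section 5]{Sm}.

\begin{cor}
\begin{enumerate}
\item[(a)] Let $A$ be almost laura. Each component outside a separating family is preprojective, preinjective, a tube, or obtained from $\mathbb{Z}\mathbb{A}_\infty$ by finitely many ray insertions or finitely many coray insertions.
\item[(b)] If $A$ has a separating family, then so has every connected algebra $eAe$ with $e$ idempotent, and every block of $A[G]$ with $G$ a finite group acting on $A$ whose order is invertible in $A$.
\end{enumerate}
\end{cor}

\section{Supported almost laura algebras}\label{s4}

Recall from \cite{ACT} that $A$ is \textbf{left supported} if $\add\la$ is contravariantly finite in $\md A$. There is then a distinguished module $E\in\add\la$ such that every morphism from $\la$ to $\ind A\setminus\la$ factors through $\add E$. Let $T$ be the direct sum of $E$ and the indecomposable projectives outside $\la$. If $A$ is almost laura, each indecomposable summand of $T$ lies in a component containing an injective. These facts can be found in \cite[Section 4]{Sm}.

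\begin{proof}[Proof of Theorem B]
Every indecomposable $M\notin\la$ is generated by $T$, because its projective cover factors through $\add T$. Let $N$ lie in a component containing a projective. By (\ref{smith})(a), $\rad^n(T,N)=0$ for some $n$. Hence $\rad^n(M,N)=0$ for all indecomposable $M\notin\la$. If such an $M$ maps non-trivially to $N$, it is joined to $N$ by fewer than $n$ irreducible morphisms. Therefore
\begin{equation}\label{finite}
\text{only finitely many indecomposable $M\notin\la$ satisfy $\Hom(M,N)\neq0$.}
\end{equation}

Let $Y\in\mc Y\setminus\la$. Then $\tau^{-1}Y\notin\la$, and $\Hom(\tau^{-1}Y,P)\neq0$ for some indecomposable projective $P$. By \eqref{finite}, there are only finitely many such $Y$. Each lies on a path from an injective to a projective, so its component contains a projective.

By (\ref{trace})(b), every indecomposable module outside $\la\cup\ra$ maps non-trivially to one of these $Y$. Applying \eqref{finite} to each of them, we see that $A$ is laura. The component in Smith's theorem is either a connecting component of a tilted algebra or non-semiregular \cite[Section 4]{Sm}. In the first case it is directed, and in the second it is almost directed because $A$ is laura \cite[Section 3]{Sm}.
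\end{proof}

Strict laura algebras are left and right supported \cite[(4.4)]{ACT}. With Theorem B and its dual, this gives the equivalence which Smith anticipated.

\begin{cor}
A strict almost laura algebra is left supported if and only if it is right supported, if and only if it is laura.
\end{cor}

\end{document}
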